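\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\text{\'{e}t}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}

\title[Slope filtrations of log $p$-divisible groups: a short proof]
{A short proof of the slope filtration theorem for log $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Inoue's theorem on extending isogenies to completely slope divisible log $p$-divisible groups over a log regular base. The proof uses no resolution of singularities, no purity theorem, and no theorem of Tate--de Jong type.
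\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p$, a family of $p$-divisible groups with constant Newton polygon acquires a slope filtration after an isogeny if the base is regular (Zink \cite{zin01}), or merely noetherian and normal (Oort--Zink \cite{oz02}). The target of the isogeny can even be taken to be \emph{completely slope divisible} (Definition \ref{def csd}). Inoue \cite{ino23} carried this over to Kato's log $p$-divisible groups, which arise from degenerating abelian varieties. We reprove the two theorems of that paper. The first is an existence statement.

\begin{thm}[{\cite[Theorem 1.1]{ino23}}; see Corollary \ref{existence}]\label{intro existence}
Over a locally noetherian normal fs log scheme of characteristic $p$, every log $p$-divisible group with constant Newton polygon admits an isogeny to a completely slope divisible one.
\end{thm}

The second, which is the main theorem, says that over a log regular base the isogeny can be prescribed on a dense open subset.

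\begin{thm}[{\cite[Theorem 1.2]{ino23}}; see Theorem \ref{main}]\label{intro main}
Let $G$ be a log $p$-divisible group with locally constant Newton polygon over a log regular fs log scheme $S$ of characteristic $p$, and let $U\subset S$ be open and dense. Every isogeny $G|_U\to H_U$ with completely slope divisible target extends to an isogeny $G\to H$ over $S$ with completely slope divisible target.
\end{thm}

The hypothesis on the Newton polygon is not printed in the statement in \cite{ino23}, but it is used in the proof there, through \cite[Corollary 3.6]{ino23}. It is implied by the conclusion, and the statement is false without it (Remark \ref{necessity}). Thus Theorem \ref{intro main} covers every case in which the printed statement is true.

The proof in \cite{ino23} passes to a Kummer cover of $S$ and resolves its singularities by \cite{niz06}. It extends $H_U$ by a purity theorem built on \cite{zin01}, and extends the isogeny by the logarithmic form \cite{bwz24} of de Jong's theorem \cite{dj98}. It then descends along the resolution and along the cover. These steps also require log vector bundles and limit arguments for log schemes.

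We use none of these tools. We stay on $S$ and extend the kernel of the isogeny in two pieces, both of which are ordinary finite group schemes. The connected piece lies in a classical $p$-divisible group, where the closure argument of Oort--Zink applies. After dividing by it, we are left with an \'etale piece, which extends to a finite \'etale group $E$ over $S$. It remains to extend the embedding of $E$. This is a morphism to a finite Kummer log scheme. Its underlying morphism of schemes extends because $E$ is normal. Its logarithmic part extends because a function on $E$ lies in $\cM_E$ as soon as one of its powers does.

The new step is this treatment of the \'etale piece, which rests on Kato's description of log regular log structures \cite{kat94}. Dividing by a subgroup of the connected part is how Theorem \ref{intro existence} is proved in \cite[Corollary 3.7]{ino23}. Our construction of the connected-\'etale sequence is a global form of Kato's local argument in \cite[Proposition 2.7, Lemma 2.8]{kat23}. The statements about classical $p$-divisible groups, and the ideas of their proofs, are due to Oort and Zink. We prove them in full, so that beyond the basic formalism we quote only two results of Kato, Propositions \ref{kato ext} and \ref{kato reg}.

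Section \ref{sec prelim} fixes the definitions and constructs the connected-\'etale sequence. Section \ref{sec csd} treats the connected part and deduces Theorem \ref{intro existence}. Section \ref{sec reg} contains the extension lemma for morphisms, and Section \ref{sec main} the proof of Theorem \ref{intro main}. Three elementary facts on classical $p$-divisible groups are proved in Appendix \ref{appendix}.

\subsection*{Notation and convention}\noindent

\begin{enumerate}
\item All log schemes are fs, fiber products are taken among fs log schemes, and all groups are commutative. The base $S$ is always locally noetherian over $\bF_p$.
\item We write $\mathring{S}$ for the underlying scheme, $\alpha\colon\cM_S\to\cO_S$ for the log structure, and $\overline{\cM}_S=\cM_S/\cO_S^\times$. The words finite, reduced, integral and normal refer to underlying schemes.
\item A scheme over $\mathring{S}$, in particular a point of $S$, carries the pullback log structure.
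\end{enumerate}

\section{Preliminaries on log $p$-divisible groups}\label{sec prelim}

\subsection{Definitions}

A morphism $Y\to S$ is \emph{Kummer} if, for each geometric point $y$ of $Y$ with image $x$, the map $\overline{\cM}_{S,x}\to\overline{\cM}_{Y,y}$ is injective and every element of its target has a positive power in its image. A \emph{cover} is a surjective family of Kummer log flat morphisms locally of finite presentation. A \emph{sheaf} is an abelian sheaf for this topology on the category of log schemes over $S$. Representable functors are sheaves \cite[Theorem 3.1]{kat21}.

Finite locally free group schemes and $p$-divisible groups over $\mathring{S}$ embed fully faithfully into sheaves, and are then called \emph{classical}. Their short exact sequences remain exact, since strict fppf covers are covers.

A sheaf $X$ is \emph{locally classical} if it becomes a classical finite group over some cover. Its order is a section of the representable sheaf $\bZ$, that is, a locally constant function on $S$. Its Cartier dual $X^*=\mathcal{H}om(X,\bG_m)$ is locally classical, and $X^{**}=X$. If the log structure of $S$ is trivial, covers of $S$ are fppf covers, and a locally classical sheaf is classical by descent.

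\begin{dfn}[\cite{kat23,ino23}]
A \emph{log finite group scheme} is a locally classical sheaf $X$ such that $X$ and $X^*$ are represented by finite Kummer log flat log schemes over $S$. A \emph{log $p$-divisible group} is a sheaf $G=\bigcup_n G[p^n]$ on which $p$ is surjective and for which each $G[p^n]$ is a log finite group scheme. The order of $G[p^n]$ is $p^{nh}$, where $h$ is the \emph{height}. An \emph{isogeny} is a surjection of log $p$-divisible groups with locally classical kernel.
\end{dfn}

\begin{prop}[Kato]\label{kato ext}
A sheaf which is an extension of one classical finite group by another is a log finite group scheme.
\end{prop}

\begin{proof}
This is a special case of \cite[Proposition 2.3]{kat23}. It comes from the representability of torsors under classical finite groups \cite[Theorem 9.1]{kat21}.
\end{proof}

For a sheaf $X$, let $X^{(p^N)}$ be its pullback by the $N$-th power of the Frobenius of $S$, and let $F^N\colon X\to X^{(p^N)}$ be the relative Frobenius. It is functorial in $X$ and commutes with base change. If $X$ is representable, then $F^N$ followed by the projection $X^{(p^N)}\to X$ is the $N$-th power of the absolute Frobenius of $X$.

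\subsection{Connected-\'etale sequences}

Call a sheaf \emph{finite Kummer} if it is represented by a finite Kummer log scheme over $S$. No flatness is required. This property is stable under base change.

\begin{lem}\label{kernels}\noindent
\begin{enumerate}
\item The kernel of a homomorphism $X\to Y$ of finite Kummer sheaves is a strict closed subscheme of $X$. In particular, it is finite Kummer.
\item A finite Kummer sheaf $Y$ killed by some $F^N$ is strict over $S$. In other words, it is a finite group scheme over $\mathring{S}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e\colon S\to Y$ be the unit section and $x$ a geometric point of $S$. The composite
\[
\overline{\cM}_{S,x}\xrightarrow{\ i\ }\overline{\cM}_{Y,e(x)}\xrightarrow{\ e^*\ }\overline{\cM}_{S,x}
\]
is the identity. Each $a$ in the middle monoid has a power $a^n$ in the image of $i$, and then $a^n=(ie^*a)^n$. The group of a sharp fs monoid is torsion free, so $a=ie^*a$. Hence $i$ and $e^*$ are isomorphisms. Thus $e$ is a strict closed immersion, and (1) follows by base change.

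In (2), a power of the absolute Frobenius of $Y$ factors through $e$. So every point of $Y$ lies on the unit section, where we have just seen that $Y\to S$ is strict.
\end{proof}

We shall repeatedly use the following standard fact: a finite scheme over a reduced locally noetherian scheme is locally free if all its fibers have the same order.

\begin{prop}[cf.~{\cite[Proposition 2.7]{kat23}, \cite[Lemma 2.30]{ino23}}]\label{conn et}
Let $S$ be reduced, and let $G$ be a log $p$-divisible group of height $h$ over $S$. Suppose that all fibers of the finite group scheme $\Ker(F^h|_{G[p]})$ have the same order $p^c$. Then there is an exact sequence
\[
0\to G^0\to G\to G^{\et}\to 0
\]
in which $G^0$ is a classical $p$-divisible group of height $c$ with connected fibers, and $G^{\et}$ is a classical \'etale $p$-divisible group.
\end{prop}

\begin{proof}
For $n\geq 1$ and $N\geq nh$, put $C_{n,N}=\Ker(F^N|_{G[p^n]})$. By Lemma \ref{kernels}, this is a finite group scheme over $\mathring{S}$. Choose a cover $T\to S$ over which $G[p],\dots,G[p^n]$ are classical. At a geometric point $t$ of $T$, the fiber of $C_{n,N}$ is the identity component of $G[p^n]_t$. It has order $p^{nc}$, because $G[p^n]_t$ is a successive extension of $n$ copies of $G[p]_t$.

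Since $T\to S$ is surjective and $S$ is reduced, $C_{n,N}$ is locally free of order $p^{nc}$. These groups increase with $N$, so they are all equal to one group $C_n$. Then $C_n=C_{n+1}[p^n]$, and $G^0=\bigcup_n C_n$ is a classical $p$-divisible group of height $c$ with connected fibers.

Put $Q_n=(G/G^0)[p^n]=G[p^n]/C_n$. Over $T$, this is a finite \'etale group of order $p^{n(h-c)}$ killed by $p^n$. Its dual over $T$ is of multiplicative type and killed by $p^n$, hence by $F^n$. Therefore $F^n$ kills
\[
Q_n^*=\Ker(G[p^n]^*\to C_n^*).
\]
By Lemma \ref{kernels}, $Q_n^*$ is a finite group scheme over $\mathring{S}$. Its fibers have constant order, so it is locally free. Hence $Q_n=Q_n^{**}$ is classical, and it is \'etale because its fibers are.
\end{proof}

The subgroup $G^0$ is the union of the kernels of the $F^N$, so it is functorial in $G$ and compatible with passage to fibers. The hypothesis of the proposition is automatic when $\mathring{S}$ is the spectrum of a field.

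\begin{dfn}
The \emph{Newton polygon} of a log $p$-divisible group $G$ at $x\in S$ is that of the classical $p$-divisible group $(G_x)^0\times(G_x)^{\et}$.
\end{dfn}

The multiplicity of the slope $0$ is $h-c$. So if $S$ is reduced and $G$ has constant Newton polygon, then Proposition \ref{conn et} applies, and $G^0$ has constant Newton polygon.

\section{Completely slope divisible groups}\label{sec csd}

\begin{dfn}[{\cite[Definition 1.2]{oz02}, \cite[Definition 3.3]{ino23}}]\label{def csd}
Let $\tau=(s;r_1,\dots,r_m)$ be a tuple of integers with $s\geq 1$ and $s\geq r_1>\dots>r_m\geq 0$. A log $p$-divisible group $H$ \emph{has type $\tau$} if it has log $p$-divisible subgroups $0=H_0\subset\dots\subset H_m=H$ such that, for each $i\geq 1$,
\begin{enumerate}
\item $p^{-r_i}F^s\colon H_i\to H_i^{(p^s)}$ is an isogeny, and
\item it induces an isomorphism $H_i/H_{i-1}\to(H_i/H_{i-1})^{(p^s)}$.
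\end{enumerate}
We call $H$ \emph{completely slope divisible} if it has some type.
\end{dfn}

Graded pieces may be zero, so we can always arrange that $r_m=0$. In that case we put $\tau^0=(s;r_1,\dots,r_{m-1})$; the list of the $r_i$ is allowed to be empty. If $H$ is a classical group of type $\tau$ over a field and $r_m=0$, then $H_{m-1}$ has positive slopes and $H/H_{m-1}$ is \'etale. Hence $H^0=H_{m-1}$ has type $\tau^0$.

\begin{lem}\label{extensions}
Let $0\to X\to H\to Y\to 0$ be an exact sequence of sheaves in which $X$ and $Y$ are classical $p$-divisible groups. Then $H$ is a log $p$-divisible group. If moreover $r_m=0$, $X$ has type $\tau^0$ and $Y$ is \'etale, then $H$ has type $\tau$.
\end{lem}

\begin{proof}
The sheaf $H$ is $p$-power torsion, $p$ is surjective on it, and $H[p^n]$ is an extension of $Y[p^n]$ by $X[p^n]$. So Proposition \ref{kato ext} gives the first assertion. For the second, place $H$ on top of the filtration of $X$. Since $F^s$ is an isogeny on $X$ and an isomorphism on $Y$, it is surjective on $H$, with the same kernel as on $X$.
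\end{proof}

The next lemma involves no log structures. It is proved in Appendix \ref{appendix}. Part (3) is needed only for Theorem \ref{intro existence}.

\begin{lem}[Oort--Zink, Zink]\label{classical}
Let $X$ be a $p$-divisible group with constant Newton polygon over an integral locally noetherian $\bF_p$-scheme $Z$. Fix $\tau$.
\begin{enumerate}
\item If the generic fiber of $X$ has type $\tau$, then so does $X$.
\item If $Z$ is the spectrum of an algebraically closed field, then $X$ has only finitely many subgroup schemes $C$ of a given finite order such that $X/C$ has type $\tau$.
\item If $Z$ is the spectrum of a field and the slopes of $X$ are among the $r_i/s$, then $X/C$ has type $\tau$ for some finite subgroup scheme $C$.
\end{enumerate}
\end{lem}

\begin{prop}[cf.~{\cite[Lemma 2.4, Proposition 2.7]{oz02}}]\label{classical ext}
Let $X$ and $Z$ be as in Lemma \ref{classical}, and suppose that $Z$ is normal, with generic point $\eta$. Let $C_\eta\subset X_\eta$ be a finite subgroup scheme such that $X_\eta/C_\eta$ has type $\tau$. Then $C_\eta$ extends to a finite locally free subgroup $C\subset X$, and $X/C$ has type $\tau$.
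\end{prop}

\begin{proof}
Let $p^d$ be the order of $C_\eta$. The finite locally free subgroups of $X[p^d]$ of order $p^d$ are parametrized by a closed subscheme of the Grassmannian of rank $p^d$ quotients of the coordinate algebra of $X[p^d]$. Let $Z'$ be the reduced closure in it of the point given by $C_\eta$. Then $Z'$ is integral, and $Z'\to Z$ is proper and birational.

The quotient of $X_{Z'}$ by the universal subgroup has constant Newton polygon, so it has type $\tau$ by Lemma \ref{classical} (1). By Lemma \ref{classical} (2), the geometric fibers of $Z'\to Z$ are therefore finite. Thus $Z'\to Z$ is finite and birational. As $Z$ is normal, it is an isomorphism.
\end{proof}

\begin{cor}\label{existence}
Let $S$ be normal. Every log $p$-divisible group $G$ over $S$ with constant Newton polygon admits an isogeny to a completely slope divisible one.
\end{cor}

\begin{proof}
Choose $\tau$ with $r_m=0$ such that all slopes of $G$ are among the $r_i/s$. On each connected component of $S$, Lemma \ref{classical} (3) and Proposition \ref{classical ext} give a finite locally free subgroup $C\subset G^0$ such that $G^0/C$ has type $\tau^0$. The sheaf $G/C$ is an extension of $G^{\et}$ by $G^0/C$. By Lemma \ref{extensions}, it is a log $p$-divisible group of type $\tau$.
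\end{proof}

\section{An extension property on log regular schemes}\label{sec reg}

For a geometric point $x$ of $S$, let $I_x$ be the ideal of the strict local ring $\cO_{S,x}$ generated by the images of the non-units of $\cM_{S,x}$. The log scheme $S$ is \emph{log regular} if each $\cO_{S,x}/I_x$ is regular of dimension $\dim\cO_{S,x}-\mathrm{rk}\,\overline{\cM}_{S,x}^{\mathrm{gp}}$. This condition passes to strict \'etale log schemes over $S$. It forces the log structure to be trivial at the generic points.

\begin{prop}[Kato]\label{kato reg}
A log regular log scheme $S$ is normal. The map $\alpha$ identifies $\cM_S$ with the sheaf of those functions which are invertible on the open subset where the log structure is trivial.
\end{prop}

\begin{proof}
See \cite[Theorems 4.1 and 11.6]{kat94}, and \cite[Proposition 2.6]{niz06} for log structures on the \'etale site.
\end{proof}

In particular, $\cM_S\subset\cO_S$, and a function lies in $\cM_S$ whenever some positive power of it does.

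\begin{lem}\label{key}
Let $S$ be log regular and connected, with generic point $\eta$. Let $E$ be a finite \'etale scheme over $\mathring{S}$, and let $Y$ be a finite Kummer log scheme over $S$. Then every $S$-morphism $E_\eta\to Y$ extends uniquely to an $S$-morphism $E\to Y$.
\end{lem}

\begin{proof}
The log scheme $E$ is log regular, and $E_\eta$ consists of its generic points. Since $\mathring{E}$ is normal and $\mathring{Y}$ is finite over $\mathring{S}$, the underlying morphism extends uniquely to an $\mathring{S}$-morphism $g\colon\mathring{E}\to\mathring{Y}$.

Let $z$ be a geometric point of $E$, with images $y$ in $Y$ and $x$ in $S$, and let $a\in\cM_{Y,y}$. As $Y$ is Kummer over $S$, some positive power $a^n$ is a unit times the image of an element of $\cM_{S,x}$. Hence $(g^*\alpha(a))^n\in\cM_{E,z}$. By Proposition \ref{kato reg}, $g^*\alpha(a)\in\cM_{E,z}$. So $g^{-1}\cM_Y\to\cO_E$ factors through $\cM_E$, which makes $g$ a morphism of log schemes.

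Finally, $\alpha$ is injective for both $E$ and $E_\eta$. A morphism from either of them is therefore determined by its underlying morphism of schemes. It follows that $g$ is an $S$-morphism, that it extends the given one, and that it is unique.
\end{proof}

\section{Extension of isogenies}\label{sec main}

\begin{thm}\label{main}
Let $S$ be log regular, let $U\subset S$ be open and dense, and let $G$ be a log $p$-divisible group over $S$ with locally constant Newton polygon. Let $f_U\colon G|_U\to H_U$ be an isogeny to a completely slope divisible log $p$-divisible group. Then $f_U$ extends to an isogeny $f\colon G\to H$ to a completely slope divisible log $p$-divisible group over $S$.
\end{thm}

\begin{proof}
Let $\tau$ be a type of $H_U$ with $r_m=0$. We shall construct $H$ of this same type, so we may treat the connected components of $S$ separately. Assume then that $S$ is integral, with generic point $\eta$. The log structure is trivial at $\eta$, so all the groups below are classical over $\eta$. Let $K=\Ker(f_U)$, and let $p^d$ be its order. Take $G^0$ and $G^{\et}$ from Proposition \ref{conn et}.

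\emph{Step 1: the connected part of the kernel.}
Put $C_\eta=K_\eta\cap G^0_\eta$. Then $G^0_\eta/C_\eta$ is the connected part of $(H_U)_\eta$, so it has type $\tau^0$. By Proposition \ref{classical ext}, $C_\eta$ extends to a finite locally free subgroup $C\subset G^0$ such that $X=G^0/C$ has type $\tau^0$. For $G'=G/C$ we have an exact sequence
\[
0\to X\to G'\xrightarrow{\ \pi\ }G^{\et}\to 0,
\]
and $G'$ is a log $p$-divisible group by Lemma \ref{extensions}.

\emph{Step 2: the \'etale part of the kernel.}
The subgroup $K_\eta/C_\eta\subset G'_\eta$ meets $X_\eta$ trivially. So $\pi$ maps it isomorphically onto a subgroup $E_\eta\subset G^{\et}[p^d]_\eta$. As $S$ is normal, the closure $E$ of $E_\eta$ in $G^{\et}[p^d]$ is a union of connected components. It is thus a finite \'etale subgroup.

By Lemma \ref{key}, the inverse isomorphism $E_\eta\to K_\eta/C_\eta$ extends to a morphism
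\[
\sigma\colon E\to G'[p^d].
\]
The uniqueness in that lemma, applied to morphisms $E\times_SE\to G'[p^d]$, shows that $\sigma$ is a homomorphism. Applied to morphisms $E\to G^{\et}[p^d]$, it shows that $\pi\sigma$ is the inclusion of $E$. Hence $H=G'/\sigma(E)$ sits in an exact sequence
\[
0\to X\to H\to G^{\et}/E\to 0.
\]
By Lemma \ref{extensions}, $H$ is a log $p$-divisible group of type $\tau$. The kernel $K'$ of the projection $f\colon G\to H$ is an extension of $E$ by $C$, so $f$ is an isogeny by Proposition \ref{kato ext}. By construction, $K'_\eta=K_\eta$.

\emph{Step 3: comparison over $U$.}
Let $D$ be a classical finite group over $U$ killed by $p^d$. A homomorphism $D\to H_U[p^d]$ which vanishes at $\eta$ is zero. Indeed, its kernel is a closed subscheme of $D$ by Lemma \ref{kernels} (1), and $D_\eta$ is schematically dense in $D$ by flatness.

Taking $D=C|_U$, we see that $f_U$ factors through $G'|_U$. Taking next $D=E|_U$, we see that it factors through $H|_U$. Thus $K'|_U\subset K$. These two sheaves are locally classical of the same order $p^d$, so they are equal. Hence $f_U$ induces an isomorphism $H|_U\cong H_U$ which carries $f|_U$ to $f_U$.
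\end{proof}

\begin{rem}\label{necessity}
The conclusion forces the Newton polygon of $G$ to be locally constant. Indeed, let $f\colon G\to H$ be an isogeny with $H$ of type $\tau$ and $r_m=0$, and let $x\in S$. The map $f_x$ has an inverse up to a power of $p$. It therefore induces isogenies on connected and on \'etale parts, so $G_x$ and $H_x$ have the same Newton polygon. Now $F^{sn}$ kills $H_{m-1}[p^n]$, and $F^s$ is an isomorphism on $H/H_{m-1}$. Hence $(H_x)^0=H_{m-1,x}$, and the $H_{i,x}$ with $i<m$ are classical by Lemma \ref{kernels}. The slope $r_i/s$ thus has multiplicity $\mathrm{ht}(H_i)-\mathrm{ht}(H_{i-1})$ at $x$, which is locally constant.

This condition does not follow from the other hypotheses. Let $S$ be a fine modular curve over $\bF_p$ of level prime to $p$, with the trivial log structure. Let $G$ be the $p$-divisible group of the universal elliptic curve, and let $U$ be the ordinary locus. Then $G|_U$ has type $(1;1,0)$, so we may take $f_U=\mathrm{id}$. But the Newton polygon jumps at the supersingular points.
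\end{rem}

\appendix

\section{Lemmas on classical $p$-divisible groups}\label{appendix}

We prove Lemma \ref{classical} from Dieudonn\'e theory over an algebraically closed field. Parts (1) and (2) are \cite[Proposition 2.3, Lemma 2.5]{oz02}, part (3) goes back to \cite{zin01}, and we follow the arguments of those papers. Put $q=p^s$. For $\Phi\colon X\to X^{(q)}$, write $\Phi^N\colon X\to X^{(q^N)}$ for the $N$-th iterate.

\begin{lem}[cf.~{\cite[Corollary 1.9]{oz02}}]\label{fitting}
Let $X$ and $Z$ be as in Lemma \ref{classical}, and let $h$ be the height of $X$. Suppose that $\Phi=p^{-r}F^s$ is a homomorphism $X\to X^{(q)}$. Then there is a $p$-divisible subgroup $X'\subset X$ with
\[
X'[p^n]=\Ker(\Phi^N|_{X[p^n]})\qquad(N\geq nh).
\]
At each point, the slopes of $X'$ are the slopes of $X$ greater than $r/s$. The map $\Phi$ induces an isomorphism $X/X'\to(X/X')^{(q)}$. Over an algebraically closed field, $X\cong X'\times X/X'$.
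\end{lem}

\begin{proof}
Over an algebraically closed field, Fitting's lemma splits the Dieudonn\'e module into a summand on which $\Phi$ is topologically nilpotent and a summand on which $\Phi$ is bijective. Both are stable under Frobenius and Verschiebung. The first has slopes greater than $r/s$, and the second is isoclinic of slope $r/s$. Modulo $p^n$, the first has length at most $nh$ and is therefore killed by $\Phi^{nh}$. This proves the lemma in that case.

In general, let $h'$ be the number of slopes greater than $r/s$, counted with multiplicity. By the first paragraph, all geometric fibers of the displayed kernel have order $p^{nh'}$. As in Proposition \ref{conn et}, these kernels are then locally free, are independent of $N$, and form a $p$-divisible group $X'$. Clearly $\Phi$ maps $X'$ into $X'^{(q)}$. The induced map on the quotient is an isomorphism because it is one on geometric fibers.
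\end{proof}

\begin{proof}[Proof of Lemma \ref{classical}]
(1) We use induction on $m$; for $m=0$ we have $X=0$. The map $F^s$ kills $X[p^{r_m}]$ generically, hence everywhere by flatness. So $\Phi=p^{-r_m}F^s$ is an isogeny, and Lemma \ref{fitting} gives a subgroup $X'$. On the generic fiber, $\Phi$ is nilpotent on the $p^n$-torsion of the $(m-1)$-st step of the filtration, and is an isomorphism on the quotient by that step. This step is therefore the generic fiber of $X'$. By induction $X'$ has type $(s;r_1,\dots,r_{m-1})$, so $X$ has type $\tau$.

(2) Let $k$ be the field, $p^d$ the given order, and $M$ the contravariant Dieudonn\'e module of $X$. A subgroup $C$ is determined by the Dieudonn\'e module $L$ of $X/C$, which is a lattice with $p^dM\subset L\subset M$. We may assume that there is at least one $C$ as in the statement, with lattice $L_0$. Then $M[1/p]=\bigoplus_i D_i$ with $D_i$ isoclinic of slope $r_i/s$. Let $\Psi$ be the semilinear automorphism of $M[1/p]$ which is $p^{-r_i}F^s$ on $D_i$.

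If $X/C$ has type $\tau$, repeated use of Lemma \ref{fitting} shows that it is the product of its graded pieces. Hence $\Psi L=L$. By the theorem of Dieudonn\'e--Lang, $L$ has a $W(k)$-basis fixed by $\Psi$. So the invariants $L^\Psi$ form a finite free $W(\bF_q)$-module which spans $L$. Since
\[
p^dL_0^\Psi\subset L^\Psi\subset p^{-d}L_0^\Psi
\]
and the quotient of the outer terms is finite, there are only finitely many $L$.

(3) We again use induction on $m$, the case $m=0$ being trivial. Put $r=r_m$, and consider the quasi-isogeny $\Phi=p^{-r}F^s$. All slopes of $X$ are at least $r/s$. By the Dieudonn\'e--Manin classification over an algebraic closure, there is an $e\geq 0$ such that $p^e\Phi^j$ is a homomorphism for every $j\geq 0$. The kernel of
\[
\iota=(p^e\Phi^j)_{j\geq 0}\colon X\to\prod_{j\geq 0}X^{(q^j)}
\]
is a closed subgroup of $X[p^e]$. So $Y=\iota(X)$ is a quotient of $X$ by a finite subgroup. The map $\theta$ which forgets the factor $j=0$ satisfies $\theta\circ\iota\circ p^r=\iota^{(q)}\circ F^s$. Hence $\theta$ maps $Y$ into $Y^{(q)}$, and $p^{-r}F^s=\theta$ is a homomorphism on $Y$.

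Take $Y'\subset Y$ from Lemma \ref{fitting}. By induction, there is a finite subgroup $D\subset Y'$ such that $Y'/D$ has type $(s;r_1,\dots,r_{m-1})$. Then $p^{-r}F^s$ is a homomorphism on both $Y'$ and $Y'/D$, so it maps $D$ into $D^{(q)}$. It is therefore a homomorphism on $Y/D$, and it is an isomorphism on $Y/Y'$. Thus $Y/D$ has type $\tau$.
\end{proof}

\end{document}
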